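# Amalgamation in varieties of lattice-ordered groups and of unbounded MV-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the abelian lattice-ordered groups form the only nontrivial variety of lattice-ordered groups with the amalgamation property. This settles a long-standing problem. We then determine all varieties with the amalgamation property among generalized MV-algebras, the common generalization of EMV-algebras, pseudo MV-algebras and lattice-ordered groups. The noncommutative ones form a single family, indexed by a positive integer and a positive rational.

## 1. Introduction

Dvurečenskij and Zahiri [DZ1] introduced EMV-algebras, which are MV-algebras that need not have a top element. They represented them through lattice-ordered groups (ℓ-groups) and studied their equational classes. The variety that EMV-algebras generate was identified in [DZ2]. Up to reversing the order, it is the commutative integral part of the variety of generalized MV-algebras (GMV-algebras) of Galatos and Tsinakis [GT]. This part has only countably many subvarieties, whereas the ℓ-groups alone have continuum many. We decide the amalgamation property for every variety of GMV-algebras.

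A *span* is a pair of embeddings $A\to B$, $A\to C$. An *amalgam* of it is a pair of embeddings $B\to D$, $C\to D$ that agree on $A$. A variety has the *amalgamation property* (AP) if each of its spans has an amalgam in the variety. In logic, AP corresponds to the Robinson property, a strong form of interpolation [MMT].

### Previous results

- Pierce [P1, P2] proved in 1972 that abelian ℓ-groups have AP and that the variety of all ℓ-groups does not.
- Glass, Saracino and Wood [GSW] proved that amalgamation fails for totally ordered groups.
- Powell and Tsinakis [PT] proved that it fails in every representable variety containing one of the Medvedev varieties $\mathsf M^+$, $\mathsf M^-$.
- Gurchenkov proved that a variety of ℓ-groups with AP must be representable; see [FS, §6].
- The varieties with AP were classified for MV-algebras by Di Nola and Lettieri [DL], and for *commutative* GMV-algebras by Metcalfe, Montagna and Tsinakis [MMT].

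It remained open whether any non-abelian variety of ℓ-groups has AP. The survey [FS, §6] poses this question and calls it "a long-standing mystery".

### New results

An embedding $A\to B$ of ℓ-groups is *cofinal* if every element of $B$ lies below an element of the image.

**Theorem A.** *Let $\mathcal V$ be a variety of ℓ-groups in which every span with at least one cofinal embedding has an amalgam. Then $\mathcal V$ is abelian. In particular, the abelian ℓ-groups form the only nontrivial variety of ℓ-groups with AP.*

We write integral GMV-algebras with the neutral element at the bottom, as for EMV-algebras; the definition is recalled in §5. Examples are the positive cone $G^+$ of an ℓ-group and the interval $\Gamma(G,u)$ below a strong unit $u$. As in [DZ1, DZ2], a top element is not a named constant.

Let $q$ be a positive rational, $n\ge1$ an integer, and $E$ a divisible totally ordered abelian group. Let
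$$G_q(E)=\langle s\rangle\ltimes E,\qquad s^{-1}es=qe\quad(e\in E),$$
where $\langle s\rangle$ is infinite cyclic. Order this group lexicographically, comparing exponents of $s$ first. Put
$$B_{n,q}(E)=\Gamma(G_q(E),s^n),\qquad B_{n,q}=B_{n,q}(\mathbb Q).$$

**Theorem B.** *The noncommutative varieties of integral GMV-algebras with AP are exactly the varieties $\mathbb V(B_{n,q})$ with $n\geq1$ and $q\in\mathbb Q_{>0}\setminus\{1\}$. They are pairwise distinct.*

**Corollary C.** *A variety of GMV-algebras has AP if and only if its ℓ-groups are abelian and its integral members form one of the following varieties, where $n\ge1$ and $q\in\mathbb Q_{>0}$:*
$$\text{trivial},\quad \mathbb V(\mathbb Z^+),\quad \mathbb V(\Gamma(\mathbb Z,n)),\quad \mathbb V(\Gamma(\mathbb Z,n),\mathbb Z^+),\quad \mathbb V(\Gamma(\mathbb R,1)),\quad \mathbb V(B_{n,q}).$$

The proof of Theorem A uses none of the earlier negative results. We first show that amalgamation forces ideals to extend from cofinal subgroups. We then exclude *every* total ordering of the free group $F_2$ and of $\mathbb Z\wr\mathbb Z$. The main step is to show that these two restrictions force the variety to be nilpotent, and the nilpotent case is easy.

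## 2. Standard facts

Groups are written multiplicatively unless they are treated as modules. We put $a^g=g^{-1}ag$, $[a,g]=a^{-1}a^g$ and $|g|=g\vee g^{-1}$, and write $\gamma_i(G)$ for the lower central series. An *o-group* is a totally ordered group. An ℓ-group is *representable* if it is a subdirect product of o-groups. An *ideal* is a normal convex ℓ-subgroup. Elements $a,b$ are *disjoint* if $a\wedge b=1$.

For (F1)–(F4), see [Da].

**(F1)** Disjoint elements commute. The subgroup generated by a family of convex ℓ-subgroups is a convex ℓ-subgroup. Two convex ℓ-subgroups with trivial intersection generate their direct product as ℓ-groups.

**(F2)** An ℓ-group is representable if and only if all its polars are normal. If $g$ does not normalize a polar $X$, then $b\wedge b^g=1$ for some $1<b\in X$. In a representable ℓ-group, $x^2=y^2$ implies $x=y$.

**(F3)** (Holland) Every ℓ-group is an ℓ-group of order automorphisms of a chain, with pointwise lattice operations.

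**(F4)** The variety of normal-valued ℓ-groups contains the representable ones and is closed under extensions. It satisfies $|[x,y]|^j\le |x|\vee|y|$ for every $j\ge1$.

**(F5)** Every abelian o-group embeds in an ultrapower of any given nontrivial abelian o-group [GK]. Every span of abelian o-groups has a divisible abelian o-group as an amalgam [P2].

We also use Zelmanov's theorem [Z]: an $n$-Engel Lie algebra over $\mathbb Q$ is nilpotent, of class bounded in terms of $n$. The following consequence is known, but we include a proof.

**Lemma 2.1.** *For each $n$ there is an $m$ with the following property. If $G$ is a group of automorphisms of a $\mathbb Q$-vector space $W$ and $(g-1)^n=0$ for all $g\in G$, then $(g_1-1)\cdots(g_m-1)=0$ for all $g_1,\dots,g_m\in G$.*

*Proof.* Consider the polynomials $p\in\operatorname{End}(W)[z]$ with $p(0)=1$ and $p(\mathbb Z)\subseteq G$. They satisfy $(p-1)^n=0$, so they form a group.

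Let $L$ be the set of all $X$ such that one of these polynomials has the form $1+z^dX+O(z^{d+1})$ with $d\geq 1$. Then $X^n=0$ for $X\in L$. Substituting powers of $z$ and taking products, inverses and commutators shows that $L$ is a Lie ring. It contains each $\log g$, as $p=\exp(z\log g)$ shows.

Since $X^n=0$ implies $(\operatorname{ad}X)^{2n-1}=0$, the Lie algebra $W\rtimes\mathbb QL$ is $(3n-1)$-Engel. By Zelmanov's theorem there is $m=m(n)$ such that every product of $m$ elements of $L$ is zero on $W$. Finally, $g-1$ is a polynomial in $\log g$ without constant term. ∎

## 3. Consequences of amalgamation

Throughout §§3–4, $\mathcal V$ satisfies the hypothesis of Theorem A. Let $\mathcal K$ be the class of o-groups in $\mathcal V$. It is closed under subgroups, ultraproducts and quotients by ideals.

The first lemma is in the spirit of known implications from AP to congruence extension, such as [K].

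**Lemma 3.1.** *Let $A$ be a cofinal ℓ-subgroup of $C\in\mathcal V$, and let $K$ be an ideal of $A$. Then $K=L\cap A$ for some ideal $L$ of $C$.*

*Proof.* Let $D$ be an amalgam of $A\to C$ and the diagonal embedding $A\to A\times A/K$. Let $D_1$ and $D_2$ be the convex ℓ-subgroups of $D$ generated by $A\times1$ and $1\times A/K$. They intersect trivially, so $D_1D_2\cong D_1\times D_2$ is a convex ℓ-subgroup. It contains $A$, and hence contains $C$ by cofinality. Take $L$ to be the kernel of the projection $C\to D_2$. ∎

This gives a short proof of Gurchenkov's theorem under our weaker hypothesis.

**Lemma 3.2.** *Every member of $\mathcal V$ is representable.*

*Proof.* Otherwise, by (F2), some $G\in\mathcal V$ has an element $t$ such that $a\wedge a^t=1$ for some $a>1$. Call $a>1$ *$k$-wandering* if $a\wedge a^{t^i}=1$ for $0<i<k$. There are two cases.

- Suppose $k$-wandering elements exist for all $k$. Passing to an ultrapower, we get $a>1$ disjoint from every $a^{t^i}$ with $i\ne0$. Put $x=t^2$.
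- Otherwise take a $k$-wandering $a$ with $k\ge2$ maximal, and put $x=t^k$. Then $x$ normalizes the polar $a^{\perp\perp}$. If it did not, (F2) would give $1<b\in a^{\perp\perp}$ with $b\wedge b^x=1$, and $a\wedge b$ would be $(k+1)$-wandering.

In both cases $a^t$ is disjoint from $a^{x^i}$ for all $i\in\mathbb Z$.

Let $C$ be the ℓ-subgroup generated by $a,t$, and $A$ the one generated by $a,a^t,x$. Since $|t|\le|x|$, $A$ is cofinal in $C$. Represent $C$ on a chain by (F3), and let $S$ be the union of the supports of the $a^{x^i}$.

The generators of $A$ map $S$ onto itself, hence so do all elements of $A$. Those fixing $S$ pointwise form an ideal of $A$ that contains $a^t$ but not $a$. No normal subgroup of $C$ has this property, which contradicts Lemma 3.1. ∎

Uniqueness of roots is the classical obstruction to amalgamating o-groups (compare [GSW, PT]). An infinitesimal deformation lets us use it without knowing anything about the order.

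**Lemma 3.3.** *No member of $\mathcal K$ is isomorphic as a group to $F_2$ or to $\mathbb Z\wr\mathbb Z$.*

*Proof.* Suppose $G=\langle a,s\rangle\in\mathcal K$ is one of these groups, with its standard generators. In the wreath product, $a$ lies in the base group.

Let $1<g\in G$. The centre of $G$ is trivial, so $g^x\ne g$ for some $x$. Replacing $x$ by $x^{-1}$ if necessary, we have $g^x<g$. Then $1<(g^x)^{-1}g<g$. So the commutator subgroup $G'$ has elements strictly between $1$ and any given $g>1$.

A suitable ultrapower $G^*$ therefore has an element $1\ne\varepsilon\in(G')^*$ in the set
$$I=\{x\in G^*: |x|<g\text{ for all }1<g\in G\}.$$
Every $g>1$ in $G$ is a product of two elements $>1$, so $I$ is a convex subgroup. It is normalized by $G$. Put $B=GI\in\mathcal K$, and let $\pi:B\to G$ be the order-preserving retraction with kernel $I$.

The subgroup $A=\langle a,a^s,s^2\rangle$ has index two in $G$ and is cofinal in $B$. The assignment
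$$\psi(a)=a,\qquad \psi(a^s)=a^s\varepsilon,\qquad \psi(s^2)=s^2$$
defines a homomorphism $A\to B$:

- If $G=F_2$, then $A$ is free on these three generators.
- If $G=\mathbb Z\wr\mathbb Z$, then $A=\mathbb Z^2\wr\langle s^2\rangle$. Its defining relations say that the conjugates of $a$ and $a^s$ by powers of $s^2$ commute. These relations are preserved, because $a$ and $a^s\varepsilon$ lie in the ultrapower of the base group, which is abelian and normal in $G^*$.

Since $\pi\psi$ is the identity on $A$, the map $\psi$ is an order embedding.

Amalgamate the inclusion $A\to B$ with $\psi$. We get embeddings $f_1,f_2:B\to D\in\mathcal V$ with $f_1|_A=f_2\psi$. Then $f_1(a)=f_2(a)$ and $f_1(s)^2=f_2(s)^2$. By Lemma 3.2 and (F2), $f_1(s)=f_2(s)$. Hence
$$f_2(a^s)=f_1(a^s)=f_2(a^s\varepsilon),$$
which contradicts $\varepsilon\ne1$. ∎

## 4. Proof of Theorem A

For an o-group $G$, let $\Lambda(G)$ be the chain of archimedean classes $v(x)$ of the elements $x\ne1$. Thus $v(x)<v(y)$ means that $|x|^j<|y|$ for all $j$. Put $v(1)=-\infty$. Then $v(xy)\le\max(v(x),v(y))$, with equality when $v(x)\ne v(y)$.

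The group $G$ acts on $\Lambda(G)$ by order automorphisms, via $v(x)g=v(x^g)$. An element $g$ fixes every class $\delta\ge v(g)$. We write $G_{<\delta}$ and $G_{\le\delta}$ for the convex subgroups of elements of class $<\delta$ and $\le\delta$. By Hölder's theorem, $G_{\le\delta}/G_{<\delta}$ embeds in $\mathbb R$, and its order automorphisms are multiplications by positive reals.

**Lemma 4.1.** *Let $G\in\mathcal K$, $t\in G$ and $1\ne a\in G$.*

(a) *If the conjugates $a^{t^i}$ $(i\in\mathbb Z)$ commute, then they are linearly dependent over $\mathbb Z$, and $t$ fixes $v(a)$.*

(b) *If $t$ fixes $v(a)$, then $v([a,t])<v(a)$.*

(c) *There is an $m$, depending only on $\mathcal V$, such that every abelian normal subgroup $E$ of $G$ satisfies $[E,G,\dots,G]=1$, with $m$ copies of $G$.*

*Proof.* (a) If the conjugates were independent, then $\langle a,t\rangle\cong\mathbb Z\wr\mathbb Z$, contrary to Lemma 3.3. If $t$ moved $v(a)$, they would have distinct classes and so would be independent.

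(b) Put $\delta=v(a)$. The group $\langle t\rangle G_{\le\delta}/G_{<\delta}$ belongs to $\mathcal K$. On its abelian normal subgroup $E=G_{\le\delta}/G_{<\delta}$, the element $t$ acts as multiplication by a real $r>0$.

Suppose $r\ne1$. In a nonprincipal ultrapower over $\mathbb N$, the element $(t^j)_j$ normalizes $E^*$ and moves the class of the image of $a$. This contradicts (a). So $r=1$, which is the assertion.

(c) Regard $E$ as a $G$-module. We claim that there is an $n$, depending only on $\mathcal V$, with $E(t-1)^n=0$ for all $t\in G$.

Otherwise an ultraproduct gives $G$, $E$, $t$ and $a\in E$ with $a(t-1)^i\ne0$ for all $i\ge0$. By (a) and (b), the classes of these elements strictly decrease, so the elements are linearly independent. Then no nonzero integer polynomial in $t$ annihilates $a$, contrary to (a).

Now apply Lemma 2.1 to $E\otimes\mathbb Q$, noting that $E$ is torsion-free. ∎

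**Lemma 4.2.** *If $G\in\mathcal K$ acts trivially on $\Lambda(G)$, then $\gamma_{2m+1}(G)=1$.*

*Proof.* The hypothesis passes to subgroups, so we may assume that $G$ is finitely generated. All its convex subgroups are normal.

Suppose $\gamma_{2m+1}(G)\ne1$. This subgroup is the normal closure of finitely many elements. Let $c$ be one of them with largest class $\delta$. Then $\gamma_{2m+1}(G)\le G_{\le\delta}$, and Lemma 4.1(b) gives $\gamma_{2m+2}(G)\le G_{<\delta}$.

So the image of $\gamma_{m+1}(G)$ in $G/G_{<\delta}\in\mathcal K$ is abelian and normal. By Lemma 4.1(c), the image of $\gamma_{2m+1}(G)$ is trivial. But $c\notin G_{<\delta}$, a contradiction. ∎

**Lemma 4.3.** *Let $G\in\mathcal K$. If $x$ fixes $\delta\in\Lambda(G)$ and $v(g)\le v(x)$, then $g$ fixes $\delta$.*

*Proof.* We may assume $\delta<v(x)$. Apply Lemma 3.1 with
$$C=G_{\le v(x)},\qquad A=\langle x\rangle G_{\le\delta},\qquad K=G_{<\delta}.$$
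The resulting ideal $L$ is convex, contains $K$, and has no element of class $\delta$. So $L=K$. Thus $g\in C$ normalizes $G_{<\delta}$, and hence fixes $\delta$. ∎

**Proposition 4.4.** *Every $G\in\mathcal K$ acts trivially on $\Lambda(G)$.*

*Proof.* Otherwise there are $a>1$ and $t$ with $v(a)<v(a^t)$. Factor out the largest ideal not containing $a$. The inequality persists, and $G$ now has a least nontrivial ideal $N$, which contains $a$ and $a^t$. By Lemma 4.3, the kernel $Z$ of the action on $\Lambda(G)$ is an ideal.

*Step 1: $Z=1$.* Otherwise $N\le Z$, so $N$ is nilpotent by Lemma 4.2. Choose $e\ne1$ in the centre of $N$. This centre is abelian and normal in $G$, so $G$ fixes $\delta=v(e)$ by Lemma 4.1(a).

Then $G_{<\delta}$ and $G_{\le\delta}$ are ideals contained in $N$. Minimality gives $G_{<\delta}=1$ and $G_{\le\delta}=N$. So $N$ has only one archimedean class, although it contains $a$ and $a^t$. This proves $Z=1$.

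Every $h\ne1$ therefore moves some class, necessarily one below $v(h)$. Lemma 4.3 now gives:

$(*)$ For each $h\ne1$ there is a class $\delta<v(h)$ that is moved by every $g$ with $v(g)\ge v(h)$.

*Step 2: $G$ satisfies no nontrivial law in two variables.* The induction is modelled on Abért's argument for permutation groups [A]. Let $w=y_1\cdots y_k\in F_2$ be a reduced word, with prefixes $w_0=1,w_1,\dots,w_k$. We find a homomorphism $F_2\to G$ that is injective on these prefixes.

By induction on $k$, choose $\varphi:F_2\to G$ such that the elements $g_i=\varphi(w_i)$ are distinct for $i<k$. We are done unless $g_k=g_j$ for some, necessarily unique, $j<k$. By $(*)$, choose a class $\delta$ such that:

1. $\delta$ is moved by $g_l^{-1}g_{l'}$ for all distinct $l,l'<k$. Equivalently, the classes $\delta g_l^{-1}$ $(l<k)$ are distinct.
2. Each $\delta g_l^{-1}$ is smaller than the class of every nontrivial $g_ig_{i'}^{-1}$.

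Take $\varepsilon$ of class $\delta$. Define $\varphi'$ by $\varphi'(y_k)=\varepsilon\varphi(y_k)$, leaving the image of the other generator unchanged. Then $\varphi'(w_i)=c_1\cdots c_i\,g_i$, where
$$c_i=\begin{cases}g_{i-1}\varepsilon g_{i-1}^{-1}&\text{if }y_i=y_k,\\ g_i\varepsilon^{-1}g_i^{-1}&\text{if }y_i=y_k^{-1},\\ 1&\text{otherwise.}\end{cases}$$
Only conjugators $g_l$ with $l<k$ occur. No index $l$ occurs twice, because $w$ is reduced. By condition 1, the nontrivial $c_i$ have distinct classes. Since $c_k\ne1$, we get $c_{j+1}\cdots c_k\ne1$, and so $\varphi'(w_j)\ne\varphi'(w_k)$. By condition 2, all other pairs of prefixes still have distinct images. This completes the induction.

*Step 3.* Finitely many nontrivial normal subgroups of $F_2$ always have nontrivial intersection. Given finitely many nontrivial words, apply Step 2 to a nontrivial word in the intersection of their normal closures. The resulting homomorphism kills none of the given words. Hence $F_2$ embeds in an ultrapower of $G$, contrary to Lemma 3.3. ∎

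**Proof of Theorem A.** By Lemmas 3.2 and 4.2 and Proposition 4.4, the members of $\mathcal V$ are nilpotent of bounded class. Let $c$ be the largest class that occurs, and suppose $c\ge2$.

Choose $G\in\mathcal K$ with an element $1<z\in\gamma_c(G)$. Choose $H\in\mathcal K$ generated by noncommuting elements $1<x<y$. The subgroup $\langle y\rangle$ is cofinal in $H$, so we can amalgamate $G$ and $H$ in some $D\in\mathcal V$, identifying $z$ with $y$. Then $y\in\gamma_c(D)$ is central in $D$, a contradiction.

So $\mathcal V$ is abelian. The abelian ℓ-groups have no proper nontrivial subvariety, and they have AP by Pierce's theorem. ∎

## 5. Integral GMV-algebras

We use the representation theorem of Galatos and Tsinakis [GT], which extends those of Mundici and Dvurečenskij [Dv]. We state it with the order reversed.

Let $G$ be an ℓ-group. Let $M$ be a down-set of $G^+$ that generates $G$, and suppose that for each $g\in G^+$ there is a largest element $\rho(g)\in M$ below $g$. Give $M$ the operations $\vee,\wedge,1$ and
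$$x\oplus y=\rho(xy),\qquad x\ominus y=xy^{-1}\vee1,\qquad x\ominus' y=y^{-1}x\vee1.$$
The integral GMV-algebras are exactly the algebras of this form. The group $G=G(M)$ is determined by $M$. Homomorphisms $M\to M'$ extend uniquely to ℓ-homomorphisms $G(M)\to G(M')$, and embeddings extend to embeddings. Congruences of $M$ correspond to ideals of $G(M)$.

If $M$ has a top $u$, then $M=\Gamma(G,u)=[1,u]$ and $x\oplus y=xy\wedge u$.

Call $x\in M$ *infinitesimal* if $x^j\in M$ for all $j\ge1$. In that case, the positive cone of the convex ℓ-subgroup generated by $x$ is a subalgebra of $M$.

For later use, note that in $G_q(E)$ we have, for $h\in\mathbb Z$ and $e\in E$,
$$(s^he)^n=s^{hn}(\lambda_he),\qquad \lambda_h=1+q^h+\dots+q^{h(n-1)}>0. \tag{1}$$

For the rest of this section, $\mathcal W$ is a variety of integral GMV-algebras with AP.

**Lemma 5.1.** (a) *If $H^+\in\mathcal W$, then the ℓ-group $H$ is abelian.*

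(b) *There is a $k$ such that, whenever $x\in M\in\mathcal W$ and $x^k\in M$, the elements of $[1,x]$ commute in $G(M)$.*

*Proof.* (a) The ℓ-groups $H$ with $H^+\in\mathcal W$ form a variety. Take a span $A\to B$, $A\to C$ in it, with $A$ cofinal in $B$. Amalgamate the positive cones in $D\in\mathcal W$, and let $H$ be the convex ℓ-subgroup of $G(D)$ generated by $C$.

By cofinality, $H$ contains $B$. Every element of $H^+$ lies below an element of $C^+\subseteq D$, so $H^+$ is a subalgebra of $D$. Thus $H$ is an amalgam in the variety, and Theorem A applies.

(b) For $y,z\in M$, the condition $yz\in M$ is equivalent to $(y\oplus z)\ominus z=y$. So each condition $x^j\in M$ is first-order. If no $k\ge2$ worked, an ultraproduct would contain an infinitesimal $x$ and elements $y,z\le x$ with $y\oplus z\ne z\oplus y$. This contradicts (a). ∎

**Lemma 5.2.** *Let $M\in\mathcal W$ be subdirectly irreducible, with $G=G(M)$ non-abelian. Then $M=\Gamma(G,u)$ for some $u$, and $G$ has an abelian ideal $R$ with $G/R\cong\mathbb Z$. Every element whose image in $\mathbb Z$ is strictly positive lies above $R$. The image $n$ of $u$ satisfies $1\le n\le k$.*

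*Proof.* Let $x,y\ge1$ each lie in some abelian convex ℓ-subgroup, and put $z=x\wedge y$. The elements $z^{-1}x$ and $z^{-1}y$ are disjoint and commute with $z$, so $xy=yx$. Hence $G$ has a largest abelian convex ℓ-subgroup $R$. It is an ideal, and by Lemma 5.1(a) it contains all infinitesimals.

*Step 1: $G/R$ is abelian.* Suppose $t\in M$, $a\in G^+$ and $c=a\wedge a^t\in R$. Put $b=a(c\vee c^{t^{-1}})^{-1}\ge1$. Then $b\le ac^{-1}$ and $b^t\le a^tc^{-1}$, so $b\wedge b^t=1$. For every $j\geq1$ we get $b^j\wedge(b^j)^t=1$, and hence
$$b^j\le tb^j\wedge b^jt=t.$$
So $b$ is infinitesimal, and $a\in R$.

By (F2), every $t\in M$ therefore normalizes every polar of $G/R$. Since $M$ generates $G$, the quotient $G/R$ is representable. By (F4), $G$ is normal-valued and $|[x,y]|$ is infinitesimal for all $x,y\in M$. So $G/R$ is abelian.

*Step 2: every element outside $R$ is comparable with $1$.* Let $P$ be a convex ℓ-subgroup that is maximal among those missing a fixed nontrivial element of the least nontrivial ideal. Then $P$ is prime, meaning that it contains one of any two disjoint elements. The conjugates of $P$ intersect trivially.

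By Step 1, $Q=PR$ is an ideal. The subgroup $P\cap R$ is an ideal of $Q$. By (F1), $Q/(P\cap R)$ is the direct product of the images of $P$ and $R$. Hence the commutator subgroup $Q'$ lies in $P$. As $Q'$ is normal in $G$, it is trivial. So $Q=R$, and all conjugates of $P$ lie in $R$.

If $g\notin R$, then one of the disjoint elements $g\vee1$ and $g^{-1}\vee1$ lies outside $R$. The other then lies in every conjugate of $P$, so it equals $1$. This proves Step 2. It follows that $G/R$ is totally ordered and that every element strictly positive modulo $R$ lies above $R$.

*Step 3.* Let $1<x\notin R$. Then $x^j\notin M$ for some $j$, so by Step 2 the element $x^{j+1}$ lies above all of $M$. Hence $M$ has the top $u=\rho(x^{j+1})$, and $x$ is a strong unit of $G$. As $x$ was arbitrary, $G/R$ is archimedean.

The interval $[1,x]$ generates the non-abelian group $G$, so $x^k\notin M$ by Lemma 5.1(b). Thus $x^kR\ge uR$. Embed $G/R$ in $\mathbb R$ with $uR\mapsto1$. All its strictly positive elements are then at least $1/k$, so its image is $\frac1n\mathbb Z$ with $n\le k$. ∎

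In this situation, call the homomorphism $\operatorname{ht}:G\to\frac1n\mathbb Z$ with kernel $R$ and $\operatorname{ht}(u)=1$ the *height*. Note that $1$ and $u$ are the only $\oplus$-idempotents of $M$.

**Lemma 5.3.** *In the situation of Lemma 5.2, let $t$ have height $1/n$. Then $t$ acts on $R$ as multiplication by a positive rational $q\ne1$. Moreover, $G$ is an o-group and $\mathbb V(M)=\mathbb V(B_{n,q})$.*

*Proof.* Since $G$ is non-abelian, $R\ne1$. Fix $1<a\in R$, put $b=a^t$, and let $A$ be the ℓ-subgroup generated by $a$ and $b$. By (F5), choose an ultrapower $R^*$ containing the lexicographic product $\mathbb R\times_{\rm lex}\mathbb Z$. The corresponding ultrapower of $M$ is $M^*=\Gamma(\widetilde G,u)$, where $\widetilde G=\langle t\rangle R^*$.

**Claim.** *Every ℓ-homomorphism $h:A\to R^*$ satisfies $h(b)=h(a)^t$.*

Suppose not. Amalgamate the inclusion $A^+\to M$ with the embedding
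$$A^+\to M\times M^*,\qquad x\mapsto(x,h(x)).$$
Pass to a subdirectly irreducible quotient $D$ of the amalgam that separates $(b,h(b))$ from $(b,h(a)^t)$. Let $f:G\to G(D)$ and $f':G\times\widetilde G\to G(D)$ be the induced maps. The images of the two separated elements are
$$f(a)^{f(t)}\ne f(a)^{f'(t,t)}. \tag{2}$$
So $G(D)$ is non-abelian, and Lemma 5.2 applies to $D$.

The idempotents $f(u)$ and $f'(u,u)$ lie above $f(a)\ne1$, so both equal the top of $D$. All powers of $a$ and of $|t^{-n}u|$ lie below $u$. Hence $f(a)$ has height $0$, while $f(t)$ and $f'(t,t)$ both have height $1/n$. The kernel of the height is abelian, so these last two elements conjugate $f(a)$ in the same way. This contradicts (2) and proves the Claim.

The abelian ℓ-group $A$ has a strong unit, so it has a nonzero ℓ-homomorphism $h_0:A\to\mathbb R$. Its image is the subgroup generated by $h_0(a)$ and $h_0(b)$. Suppose these two numbers were linearly independent over $\mathbb Q$. Then for $\eta\in\{0,1\}$ there would be ℓ-homomorphisms $A\to\mathbb R\times_{\rm lex}\mathbb Z$ with
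$$a\mapsto(h_0(a),0),\qquad b\mapsto(h_0(b),\eta).$$
They agree on $a$ and differ on $b$, contrary to the Claim.

So after rescaling, $h_0(A)=\mathbb Z$, with $h_0(a)=i\ge0$ and $h_0(b)=j\ge0$ not both zero. For any $c\in R^+$, apply the Claim to $x\mapsto c^{h_0(x)}$. This gives $(c^t)^i=c^j$. Hence $i,j>0$, and $t$ acts on $R$ as multiplication by $q=j/i$. We have $q\ne1$ because $G=\langle t\rangle R$ is non-abelian.

Every convex ℓ-subgroup of $R$ is now normal in $G$. So $R$ is a subdirectly irreducible abelian ℓ-group, and hence is totally ordered. Therefore $G$ is totally ordered too.

Write $u=t^nc$ with $c\in R$, and embed $G$ in $G_q(R\otimes\mathbb Q)$. By (1), $u$ has an $n$th root $td$ there, with $d\in R\otimes\mathbb Q$. Taking $td$ as the generator $s$ embeds $M$ in $B_{n,q}(R\otimes\mathbb Q)$. By (F5), this algebra embeds in an ultrapower of $B_{n,q}$. So $M\in\mathbb V(B_{n,q})$.

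Conversely, take a nonprincipal ultrapower of $M$ over $\mathbb N$. The convex subgroup generated by $c$ is proper in the corresponding ultrapower of $R$, and it is an ideal of the whole group. Factoring it out gives $\Gamma(\langle t\rangle\ltimes R_1,t^n)$, where $R_1$ is a nontrivial abelian o-group on which $t$ acts as $q$. By (F5), an ultrapower of this algebra contains $B_{n,q}$. ∎

## 6. Proofs of Theorem B and Corollary C

### Necessity

Let $\mathcal W$ be a noncommutative variety of integral GMV-algebras with AP. It has a subdirectly irreducible member with non-abelian group. Among the pairs $(n,q)$ that such members yield in Lemma 5.3, choose one with $n$ maximal. This is possible because $n\le k$. Then $B_{n,q}\in\mathcal W$.

Let $M\in\mathcal W$ be any subdirectly irreducible algebra. Then $G(M)$ is an o-group: this is standard if it is abelian, and follows from Lemma 5.3 otherwise. Choose a subalgebra $A$ of $M$ as follows.

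- If $M$ has a nontrivial infinitesimal, it has one, say $x$, in the least nontrivial ideal of $G(M)$. Put $A=\{x^j:j\ge0\}\cong\mathbb Z^+$.
- Otherwise every $x>1$ has a power above $M$. Then $G(M)$ is archimedean, and $M$ is simple with a top $u$. Put $A=\{1,u\}$.

In both cases $A$ embeds in $B_{n,q}$, and every homomorphism on $M$ that is injective on $A$ is injective.

Amalgamate $M$ and $B_{n,q}$ over $A$. Since $B_{n,q}$ is subdirectly irreducible, it still embeds in some subdirectly irreducible quotient $D$ of the amalgam. Then $M$ embeds in $D$ too.

Lemmas 5.2 and 5.3 apply to $D$, with parameters $(n',q')$, say. The embedding $B_{n,q}\to D$ sends top to top, so it preserves heights. Thus $n\mid n'$, and maximality gives $n'=n$. The image of $s$ then has height $1/n'$, so $q'=q$.

Hence $M\in\mathbb V(D)=\mathbb V(B_{n,q})$. This proves $\mathcal W=\mathbb V(B_{n,q})$.

### Sufficiency

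We use the following criterion [FM, Corollaries 2.4 and 3.5]. A congruence-distributive variety has AP provided that its class of finitely subdirectly irreducible members is closed under subalgebras, has the congruence extension property, and has an amalgam in the variety for each of its spans.

Fix $n$ and $q$, and write $B(E)=B_{n,q}(E)$. Let $\mathcal C$ be the class of algebras that embed in some $B(E)$, where $E$ may be trivial. By (F5), $\mathcal C\subseteq\mathbb V(B_{n,q})$. Every ultrapower of $B_{n,q}$ has the form $B(\mathbb Q^*)$ and so lies in $\mathcal C$.

Let $A\le B(E)$, and let $K$ be a proper ideal of $G(A)$. Then $K\subseteq E$. Its convex hull $E_0$ in $E$ is a $\mathbb Q$-subspace with $E_0\cap G(A)=K$. So the congruence given by $K$ extends to $B(E)$, and the quotient of $A$ embeds in $B(E/E_0)$.

Thus $\mathcal C$ has the congruence extension property and is closed under subalgebras and quotients. Its members are chains. By Jónsson's lemma, it is exactly the class of finitely subdirectly irreducible members of $\mathbb V(B_{n,q})$, counting the trivial algebra.

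It remains to amalgamate two embeddings $f_i:A\to B(E_i)$, $i=1,2$. Extend them to $G=G(A)$. Both subgroups $f_i^{-1}(E_i)$ equal the subgroup $N$ generated by the infinitesimals of $A$. By (F5), amalgamate $E_1$ and $E_2$ over $N$ in a divisible abelian o-group $E$. Then $f_1$ and $f_2$ become maps $G\to G_q(E)$ that agree on $N$. We show that they are equal.

We may assume $N\ne G$. Then a suitable $\oplus$-multiple $u$ of an element of $A\setminus N$ satisfies $f_1(u)=f_2(u)=s^n$. For $g\in G$, write $f_i(g)=s^{h_i}e_i$ with $e_i\in E$. Applying $f_1$ shows that $u^{-h_1}g^n\in N$. Applying $f_2$ then gives $h_2=h_1=:h$. By (1),
$$\lambda_he_1=f_1(u^{-h}g^n)=f_2(u^{-h}g^n)=\lambda_he_2.$$
So $e_1=e_2$, and $B(E)$ is an amalgam. Hence $\mathbb V(B_{n,q})$ has AP.

For $q\ne1$ this variety is noncommutative. Indeed, take $e>0$ and $e'<-(1+q)e$ in $\mathbb Q$. Then $e\oplus se'=s(qe+e')$, while $se'\oplus e=s(e+e')$.

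Finally, if $B_{n',q'}\in\mathbb V(B_{n,q})$, then $B_{n',q'}\in\mathcal C$. Comparing heights and conjugation actions gives $n'\mid n$ and $q'=q^{n/n'}$. So the varieties are pairwise distinct, and Theorem B is proved. ∎

### Proof of Corollary C

By [GT], every GMV-algebra is the direct product of an ℓ-group and an integral GMV-algebra. The two factors are its largest subalgebras of these kinds, so homomorphisms respect the decomposition. Spans and amalgams therefore split into two components. It follows that a variety has AP exactly when its ℓ-group part and its integral part both do.

Theorem A handles the ℓ-group part, and Theorem B handles a noncommutative integral part. By [MMT], the commutative integral varieties with AP are the first five types in the list together with the varieties $\mathbb V(B_{n,1})$. ∎
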